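# Resummed logarithmic corrections and de Sitter vacua without uplift in type IIB orientifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Localised Einstein–Hilbert terms in type IIB orientifolds receive logarithmic corrections from 7-brane tadpoles. Antoniadis, Chen and Leontaris combined the first logarithm with a D-term uplift to obtain de Sitter vacua. We sum the leading logarithms to all orders and fix their coefficients in terms of the local 7-brane charges. If all localised terms have the same sign, the resummed potential has no minimum at weak coupling, with or without uplift. Terms of both signs can instead produce de Sitter minima with no uplift, for any constant superpotential. We exhibit such minima in a $\mathbb Z_2\times\mathbb Z_2$ orientifold with exactly three Kähler moduli, in which all leading coefficients are computed and the volume grows as $\log\mathcal V\simeq\pi/2g_s$. As in earlier work, the remaining moduli are treated as fixed parameters, and logarithms at order $\alpha'^2$ are assumed absent.

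## 1 Introduction

A de Sitter (dS) vacuum of type IIB string theory requires a potential for the Kähler moduli, which fluxes leave flat at the classical level. The usual constructions generate it non-perturbatively and then add a source of positive energy [3, 4].

Antoniadis, Chen and Leontaris proposed a perturbative alternative [1, 2]. A region of concentrated Euler number supports a four-dimensional Einstein–Hilbert (EH) term [5]. This term exchanges massless closed strings with the 7-branes and so acquires a logarithmic dependence on the transverse size. Balancing the logarithm against the constant term fixes the volume, and D-terms raise the energy above zero. The proposal has developed into the perturbative large volume scenario [7], where further corrections fix the ratios of the moduli and dS vacua still need an uplift.

Two difficulties remain. First, the minimum of [1] lies at $g_s\log\mathcal V\sim1$, where all terms $(g_s\log\mathcal V)^n$ are comparable, but only $n=0,1$ are kept. Second, its uplift requires $\mathcal W_0^2\sim\mathcal V/|\chi|$. At fixed Euler number $\chi$, this violates the bound $\mathcal W_0\ll\mathcal V^{1/3}$ that keeps the gravitino below the Kaluza–Klein scale [8].

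We address both, using three earlier ideas. Antoniadis and Bachas argued that large transverse logarithms are resummed by the classical bulk equations [6]. Minasian, Pugh and Savelli evaluated the $R^4$ coupling on a varying axio-dilaton [10]. Burgess and Quevedo showed that resummed logarithms can give dS vacua without uplift if their coefficients are suitably arranged [9]. They considered a correction of order $\alpha'^2$ and left its coefficients undetermined.

Our results are the following.

1. We obtain the localised correction to all orders in $g_s\log\mathcal V$, with no free coefficient.
2. We show that localised terms of one sign give no weakly coupled minimum. This includes the single centre of [1].
3. We show that terms of both signs can fix three Kähler moduli in a dS minimum without uplift, independently of $\mathcal W_0$. We realise this in an explicit orientifold.

Section 2 analyses the potential generated by a slowly varying correction to the Kähler potential. Section 3 derives the resummed correction. Section 4 describes the vacua, and Section 5 contains our conclusions.

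## 2 Slowly varying corrections to the Kähler potential

As in [1], we take three mutually orthogonal sets of 7-branes, the $i$-th being pointlike on a torus of Einstein-frame area $t_i$ and complex structure $U_i$. We write

$$
\mathcal V=t_1t_2t_3,\qquad \tau_i=\mathcal V/t_i,\qquad x_i=\log t_i,\qquad s=1/g_s ,
$$

dropping a positive normalisation of $\mathcal V$. We make three assumptions.

(i) All other moduli are fixed supersymmetrically at a higher scale, leaving a constant superpotential $\mathcal W_0\ne0$. We treat $g_s$, the $U_i$ and the brane positions as parameters.

(ii) A shift $\mathcal V\to\mathcal V+f$ in the coefficient of the four-dimensional EH term gives, to leading order in the coupling [11],

$$
\mathcal K=-2\log(\mathcal V+f). \tag{2.1}
$$

(iii) The other corrections, which scale as powers of the individual $t_i$, are of the two types found at one loop [12]: $\delta\mathcal K\sim1/\tau_i$ and $\delta\mathcal K\sim1/\tau_i\tau_j$. The first type contains no logarithms of the $t_i$.

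The first two assumptions are made in [1], and the third is implicit there.

Let $D=\sum_i\tau_i\partial_{\tau_i}=\frac12\sum_i\partial_{x_i}$. At tree level $\mathcal K^{ij}\mathcal K_j=-\tau_i$. The first-order variation of $\mathcal K^{ij}\mathcal K_i\mathcal K_j$ is therefore $-2D\,\delta\mathcal K-(D^2-D)\delta\mathcal K$, and

$$
\delta V=-\frac{\mathcal W_0^2}{\mathcal V^2}\,D(D+1)\,\delta\mathcal K . \tag{2.2}
$$

The terms $1/\tau_i$ drop out at this order [13]. For $\delta\mathcal K=-2f/\mathcal V$ we obtain

$$
V_F=\frac{3\mathcal W_0^2}{2\mathcal V^3}\,\mathcal U,\qquad \mathcal U=f-\frac83Df+\frac43D^2f . \tag{2.3}
$$

For $f=\eta\log\tau$ this reproduces the potential of [1]. The remaining effects of the terms in (iii) have relative size $t_i/t_jt_k$ or $1/t_i$, up to powers of $g_s$ and $\mathrm{Im}\,U_i$. They will be exponentially small in our vacua.

In Section 3 we find that $f$ has the form

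$$
f=s^\nu\,[\,f_0(\rho;\lambda)+\delta f\,],\qquad \rho_i=g_sx_i . \tag{2.4}
$$

Here $f_0$ is smooth and $\lambda$ is a parameter. The remainder $\delta f$ and its $D$-derivatives tend to zero as $g_s\to0$, uniformly on compact sets of $\rho$. Hence $s^{-\nu}\mathcal U\to f_0$. This form has two consequences.

**There is no minimum where $f_0\neq0$.** Let a prime denote $d/d\log\mathcal V$ at fixed ratios $t_i/t_j$. Then $V_F'=-(3+o(1))V_F$ and $V_F''=(9+o(1))V_F$, so $V_F$ alone has no critical point. Now add terms $V_k>0$ scaling as $\mathcal V^{-p_k}$ with $0<p_k<3$. These include D-terms ($p=2$), warped anti-branes ($p=4/3$) and T-branes ($p=8/3$). Eliminating $V_F$ with $V'=0$ gives

$$
V''=\sum_kp_k\,\big(p_k-3+o(1)\big)\,V_k<0 . \tag{2.5}
$$

Every critical point is thus unstable along the volume.

**A double zero of $f_0$ gives dS minima.** Suppose that at some point $(\rho_*,\lambda_*)$

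$$
f_0=0,\qquad \partial_if_0=0,\qquad H_{ij}\equiv\partial_i\partial_jf_0\ \text{is positive definite},\qquad \partial_\lambda f_0\ne0 . \tag{2.6}
$$

Choose a small ball around $\rho_*$ and a small interval around $\lambda_*$. We can arrange that $f_0$ is bounded below by a positive constant on the boundary of the ball, and that its minimum over the ball has opposite signs at the two ends of the interval. For small $g_s$ the same is true of $s^{-\nu}\mathcal U$.

The minimum $m(\lambda)$ of $s^{-\nu}\mathcal U$ is continuous in $\lambda$, so it takes arbitrarily small positive values. For these, $V_F$ is positive throughout the ball and is smaller at an interior point than anywhere on the boundary. It therefore has a dS minimum. This argument does not depend on the form of $\delta f$.

The dS window can be computed when $\delta f$ is also slowly varying, meaning that its derivatives in $\rho$ and $\lambda$ tend to zero. In particular, this covers the leading-logarithmic potential itself. Let $X_i$ be the displacement of $x_i$ from the minimum of $\mathcal U$, and set $m=g_s^2\mu$ and $n=(1,1,1)$. As $g_s\to0$,

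$$
V_F\propto e^{-3n\cdot X}P(X),\qquad P=\mu+\tfrac12X^THX .
$$

The critical points obey $HX=3Pn$, which gives

$$
P=\mu+\tfrac92hP^2,\qquad h\equiv n^TH^{-1}n .
$$

At such a point the Hessian of $V_F$ is a positive multiple of $H-9P\,nn^T$, which is positive definite if and only if $9hP<1$. This selects the root

$$
P=\frac{1-\sqrt{1-18h\mu}}{9h}. \tag{2.7}
$$

There is thus a non-degenerate dS minimum for $0<\mu<1/18h$, that is, in an interval of width

$$
\Delta\lambda\simeq\frac{g_s^2}{18\,h\,|\partial_\lambda f_0|}. \tag{2.8}
$$

Neither the window nor the position of the minimum depends on $\mathcal W_0$.

## 3 Quantum corrections to the localised Planck mass

### 3.1 Localised terms and the local coupling

Consider a region of string size around a point $p$, where the inverse string coupling is $s_p$. A world-sheet of Euler number $e$ contributes $s_p^{\,e}\sqrt{-g}\,\mathcal R_{(4)}$ in the string frame. Passing to the ten-dimensional Einstein metric multiplies this by $s_p^{-1/2}$. The contribution to $f$ is therefore

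$$
\kappa_p\,s_p^{\,\nu}\,[1+O(1/s_p)],\qquad \nu=e-\tfrac12 . \tag{3.1}
$$

The coefficients follow from the $R^4$ coupling [15], which in the normalisation of [10] gives

$$
-\frac{\chi_p}{64\pi^3}\Big[2\zeta(3)\,s_p^{3/2}+\frac{2\pi^2}{3}\,s_p^{-1/2}\Big],
$$

where $\chi_p$ is the Euler number carried by the region. At an orbifold point the sphere term is absent [5]. Thus

$$
(\nu,\kappa_p)=
\begin{cases}
\big(\tfrac32,\ -\zeta(3)\chi_p/32\pi^3\big)&\text{smooth region},\\[3pt]
\big(-\tfrac12,\ -\chi_p/96\pi\big)&\text{orbifold point}.
\end{cases} \tag{3.2}
$$

World-sheet corrections in a small smooth region can change $\kappa_p$, but not $\nu$.

At a point $\mathbb C^3/(\mathbb Z_2\times\mathbb Z_2)$, six ordered pairs of twists have an isolated common fixed point. Each is weighted by the discrete torsion phase $\pm1$ [16], and dividing by the order of the group gives $\chi_p=\pm3/2$.

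### 3.2 7-branes and the sum of the leading logarithms

We assume that the branes carry no twisted charge, as will be the case in our model. Each 7-brane tadpole costs one power of $g_s$ and can supply one logarithm, through a massless propagator in two dimensions. Terms with $n$ logarithms at relative order $g_s^n$ are then tree diagrams joining the vertex at $p$ to $n$ tadpoles. Their sum is the local term (3.1) evaluated on the classical solution [6].

In the Einstein frame, 7-branes do not warp the four-dimensional metric, so only the dilaton is needed. The axio-dilaton is holomorphic and is fixed by its monodromies, up to a constant and D-instanton corrections [17]. With $z_i\sim z_i+1\sim z_i+U_i$, the solution is

$$
e^{-\phi}=s+\frac1{2\pi}\sum_{i,\alpha}Q_{i\alpha}\,G(z_i-z_{i\alpha};U_i),\qquad
G(z;U)=-\log\Big|\frac{\vartheta_1(z|U)}{\eta(U)}\Big|+\frac{\pi(\mathrm{Im}\,z)^2}{\mathrm{Im}\,U}. \tag{3.3}
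$$

The charges are those on the covering torus. A bulk stack of $N$ D7-branes gives $Q=N$ at each of $\pm z$. An O7$^-$-plane carrying $N$ branes gives $Q=2q$, with $q=N-4$. Tadpole cancellation is $\sum_\alpha Q_{i\alpha}=0$.

Let $q_{p,i}$ be the net charge of the $i$-th set passing through $p$. The localised term probes (3.3) at one string length from $p$, which is a coordinate distance $t_i^{-1/2}$ up to a factor polynomial in $s$. We allow $\mathrm{Im}\,U_i\lesssim s$.

Backreaction does not alter this estimate. On a shell of radius $r$ around $p$, the linearised 7-brane metric gives $d\log g_{i\bar\imath}/d\log r=-q_{p,i}\,e^{\phi(r)}/\pi$. Over a range $|\log r|\lesssim s$ with $e^{\phi}=O(g_s)$, the metric changes only by a bounded factor.

Using $G\simeq-\log|2\pi\eta^2z|$ at small $z$, we find

$$
\boxed{\;f\simeq\sum_p\kappa_p\,s_p^{\,\nu},\qquad s_p=s+\sum_{i=1}^3\Big(\frac{q_{p,i}}{2\pi}\,x_i+c_{p,i}\Big)\;} \tag{3.4}
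$$

Here $2\pi c_{p,i}=\sum_\alpha Q_{i\alpha}G(z_{p,i}-z_{i\alpha})$, with $G(0)$ replaced by $-\log|2\pi\eta^2|$. When all $s_p$ are of order $s$, each term has relative corrections $O(g_s\log g_s)$. This is the form (2.4).

We shall need $c_{p,i}$ on a long torus. Up to bounded terms, $G=\pi\,\mathrm{Im}\,U/6$ at $\mathrm{Im}\,z=0$ and $G=-\pi\,\mathrm{Im}\,U/12$ at $\mathrm{Im}\,z=\mathrm{Im}\,U/2$, away from the source. If the total charges at these two ends are $Q$ and $-Q$, then

$$
c=\pm\frac Q8\,\mathrm{Im}\,U+O(1) \tag{3.5}
$$

at the two ends respectively.

For orbifolds one further contribution must be examined, because (3.1) is then itself a loop effect. The tree-level eight-derivative couplings, evaluated on the 7-brane background, might give an integral $\int d^6r/r^6$ around $p$. These couplings are at least quartic in curvatures and dilaton derivatives. Their contribution to the coefficient of $\mathcal R_{(4)}$ thus starts at third order in the charges, at $s^{3/2}g_s^3$, where a logarithm would compete with $s^{-1/2}$.

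Cubic terms involving at most two sets of branes are invariant under translations along a torus and fall under (iii). The remaining cubic term is linear in the field of each set. That field depends on one $z_i$ only and is harmonic away from the branes, while rotational invariance in the $z_i$-plane lets derivatives act on it only through the Laplacian. The cubic term is therefore a product of delta functions and contains no logarithm. The same counting applies to couplings on the branes and their intersections. The first possible logarithm of this kind is of order $s^{3/2}g_s^4x_i\sim s^{-3/2}$, which is subleading.

We can now compare with [1], where the first correction is written as a factor $1-g_sT_0\sum_i\log R_\perp^i$ with $t_i\propto(R_\perp^i)^2$. Expanding (3.4) for equal charges $q$ gives

$$
T_0=-\frac{\nu q}{\pi}. \tag{3.6}
$$

A surplus of distant D7-branes means $q<0$. For a smooth region the sign then agrees with [1], whereas for an orbifold it is opposite.

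The sign can be checked in the string frame. For one set of branes, $e^{-\phi}\propto Z$ and the longitudinal metric scales as $Z^{-1/2}$, with $Z$ harmonic. A one-loop EH term couples only to the metric and scales as $Z^{-1/2}$. A tree-level term has an additional $e^{-2\phi}$ and scales as $Z^{3/2}$. Both agree with (3.4).

## 4 De Sitter vacua

### 4.1 Localised terms of one sign

Suppose that all $\kappa_p$ have the same sign. Then (3.4) never vanishes, and each derivative of one of its terms brings a factor of order $1/s_p$. The argument leading to (2.5) applies, with $g_s$ replaced by the largest local coupling. Hence there is no minimum at any large volume at which the local couplings are weak, with or without the uplifting terms of Section 2.

The minimum of [1] lies close to the zero of the linearised expression, where $s_p-s=-s/\nu$. At that point $s_p=s/3$ for a smooth region and $s_p=3s$ for an orbifold. The resummed $f$ is then $3^{-3/2}$ or $3^{-1/2}$ times its zeroth-order value. The coupling remains weak, and the zero is an artefact of the truncation.

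In [7] the logarithm multiplies the one-loop term and is balanced against a tree-level term of order $s^{3/2}$. The tadpoles considered here cannot produce this balance either, since $\kappa_ps_p^{-1/2}$ stays bounded at weak local coupling.

### 4.2 Localised terms of both signs

Label the O7-planes on each torus by $(a,b)\in\{0,1\}^2$, with $z=(b+aU)/2$. The mechanism is simplest if the Euler numbers are regarded as free, as in [1].

On each torus, put $4,2,6,0$ D7-branes on the planes $(0,0),(0,1),(1,0),(1,1)$, and the remaining four at $z=\pm1/4$. Take $\mathrm{Im}\,U_i=U$. Place a term with coefficient $-\kappa_-<0$ at the origin. Place terms with coefficient $\kappa_+>0$ at the six points obtained by moving one coordinate to $(0,1)$ or $(1,0)$. With $s_0=s+3U/2$, equations (3.4) and (3.5) give

$$
f=\kappa_+\sum_i\Big[\Big(s_0-\frac{x_i}\pi\Big)^\nu+\Big(s_0-U+\frac{x_i}\pi\Big)^\nu\Big]-\kappa_-s_0^\nu . \tag{4.1}
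$$

For both values of $\nu$ the power is strictly convex. So $f$ has a non-degenerate minimum at $x_i=\pi U/2$, where the two running couplings meet. Its value crosses zero transversally in $\lambda=U/s$ when

$$
\Big(1-\frac U{2s_0}\Big)^\nu=\frac{\kappa_-}{6\kappa_+}.
$$

The smallest value of $e^{-\phi}$ is $s_0-6U$, so weak coupling requires $U<s_0/6$. Consequently (2.6) holds whenever $\kappa_-/6\kappa_+$ lies strictly between $1$ and $(11/12)^\nu$. The dS vacuum has $\log\mathcal V\simeq3\pi U/2$, and the seven local couplings agree to within ten per cent.

### 4.3 An orientifold with three Kähler moduli

We now turn to a model in which the Euler numbers cannot be chosen. The standard O3/O7 orientifold of $T^6/(\mathbb Z_2\times\mathbb Z_2)$ has $(h^{1,1},h^{2,1})=(3,51)$ and 64 O3$^-$-planes. Each of its three sets contains four O7$^-$-planes and 16 D7-branes [18]. All its fixed points have $\chi_p=-3/2$, so Section 4.1 applies.

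To obtain both signs, we turn on the discrete field

$$
B=\tfrac12\,dy_3\wedge(dy_1+dy_2),\qquad y_i=\mathrm{Im}\,z_i/\mathrm{Im}\,U_i . \tag{4.2}
$$

Position-dependent discrete torsion is subject to consistency conditions [19]. The present background causes no difficulty, since a T-duality along $y_3$ turns $B$ into a tilt of the lattice and gives an ordinary geometric orbifold.

For an element $g$ of the space group, let $\alpha_i(g)\in\mathbb Z_2$ count its translations by $U_i$. The point group acts by signs, so the $\alpha_i$ are homomorphisms, and (4.2) is described by the cocycle

$$
\omega(g,h)=(-1)^{\alpha_3(g)[\alpha_1(h)+\alpha_2(h)]}.
$$

An element fixing $p$ has $\alpha_i=a_i$ if it reflects $z_i$, and $\alpha_i=0$ otherwise. Define $\sigma_p=(-1)^{a_3(a_1+a_2)}$, which is $+1$ at 48 points and $-1$ at 16. The data of the model are as follows.

- **Euler numbers.** The discrete torsion at $p$ is multiplied by $\omega(g,h)/\omega(h,g)=\sigma_p$. Thus $\chi_p=-\frac32\sigma_p$ and $\kappa_p=\sigma_p/64\pi$.
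- **Moduli.** A fixed torus supports a complex structure modulus if $\sigma_p=+1$ at its four fixed points, a Kähler modulus if $\sigma_p=-1$ at all four, and neither otherwise [19]. In each direction, eight tori are of the first kind and none is of the second. Hence $(h^{1,1},h^{2,1})=(3,27)$, in agreement with $\sum_p\chi_p=-48$.
- **Orientifold planes.** The charge of the plane fixed by $g$ is multiplied by $\omega(g,g)$. All O7-planes remain O7$^-$. There are 48 O3$^-$- and 16 O3$^+$-planes, as expected for a field of rank two [20], so the total O3 charge is negative.
- **D7-branes.** Without $B$, stacks with traceless twist matrices contain multiples of two branes on an O7-plane and of four in the bulk. Tensoring with the real representation of $\omega$ by Pauli matrices doubles these numbers and preserves tracelessness. Bulk branes of the third set need no doubling, because $\alpha_3$ vanishes on their stabiliser.

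Each non-vanishing annulus, Möbius or Klein bottle sector pairs two objects with zero or four mixed directions. These sectors preserve at least $\mathcal N=2$ supersymmetry and give the terms in (iii) [12]. The torus is thus the only one-loop source of pointlike EH terms.

We distribute the 16 branes of each set as follows, with the bulk stacks at $z_i=\pm(1/4+U_i/2)$.

| Set | $(0,0)$ | $(0,1)$ | $(1,0)$ | $(1,1)$ | Bulk |
|---|---|---|---|---|---|
| 1 | 0 | 4 | 0 | 4 | 8 |
| 2 | 4 | 4 | 0 | 0 | 8 |
| 3 | 0 | 4 | 0 | 0 | 12 |

Take $\mathrm{Im}\,U_1$ and $\mathrm{Im}\,U_3$ proportional to $s$, and $U_2$ of order one. Define

$$
Z_i=\frac{2x_i}\pi,\qquad c_i=2\,\mathrm{Im}\,U_i\ \ (i=1,3),\qquad L=s-\mathrm{Im}\,U_1-\mathrm{Im}\,U_3,\qquad u=L-\sum_iZ_i .
$$

Sets 1 and 3 have $Q=-8$ in (3.5), and $u$ is the smallest of the $s_p$. In the order of the table, the three tori contribute to $s_p-u$ the amounts

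$$
(0,\ Z_1,\ c_1,\ c_1+Z_1),\qquad(Z_2,\ Z_2,\ 0,\ 0),\qquad(0,\ Z_3,\ c_3,\ c_3).
$$

Let $k_i$ and $w_i$ be the operators that shift $u$ by $c_i$ and $Z_i$. The sum over the 64 points, weighted by $\sigma_p$, splits into the parts $a_3=0$ and $a_3=1$:

$$
f=\frac{1+w_1}{32\pi}\Big[(1+k_1)(1+w_2)(1+w_3)-2k_3(1-k_1)(1-w_2)\Big]\,u^{-1/2}. \tag{4.3}
$$

To show that (4.3) satisfies (2.6), set

$$
c_3=\delta L,\qquad c_1=\lambda\delta L,\qquad u=\delta Lv,\qquad Z_i=(1-\delta v)L\,\xi_i,\qquad\sum_i\xi_i=1 .
$$

The variables $(v,\xi)$ are coordinates for the three moduli. The terms without any $w_i$ scale exactly as $\delta^{-1/2}$, and the others are smooth at $\delta=0$. Therefore

$$
32\pi\sqrt L\,f=\delta^{-1/2}\,\Phi(v,\lambda)+2R(\xi)+O(\delta), \tag{4.4}
$$

where

$$
\Phi=\frac1{\sqrt v}-\frac2{\sqrt{v+1}}+\frac1{\sqrt{v+\lambda}}+\frac2{\sqrt{v+\lambda+1}},\qquad
R=1+\sum_i\frac1{\sqrt{\xi_i}}+\sum_{i<j}\frac1{\sqrt{\xi_i+\xi_j}}. \tag{4.5}
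$$

The function $R$ is symmetric and has positive definite Hessian. Its minimum on the simplex is at $\xi_i=1/3$.

The function $\Phi$ has $\Phi_\lambda<0$. At $\lambda=1$ it equals $v^{-1/2}-(v+1)^{-1/2}+2(v+2)^{-1/2}$, which is positive, whereas $\Phi(1,\lambda)\to1-\sqrt2<0$ as $\lambda\to\infty$. Moreover, $\Phi$ is positive for small and for large $v$, uniformly for bounded $\lambda$. There is therefore a largest $\lambda_*>1$ for which $\Phi\geq0$, and a point $v_*$ at which $\Phi=\Phi_v=0$.

This zero is non-degenerate. Indeed,

$$
\Phi=\frac1{\sqrt\pi}\int_0^\infty\frac{dt}{\sqrt t}\,e^{-vt}\,\varphi(t),\qquad \varphi=1-2e^{-t}+e^{-\lambda t}+2e^{-(\lambda+1)t}.
$$

By Descartes' rule for sums of exponentials, $\varphi$ has at most two real zeros. Some polynomial of degree at most two thus has the same sign as $\varphi$ on $t>0$. If $\Phi$, $\Phi_v$ and $\Phi_{vv}$ all vanished, $\varphi$ would be orthogonal to that polynomial with respect to a positive weight, which is impossible. Hence $\Phi_{vv}>0$. Direct evaluation gives $\lambda_*\approx42$ and $v_*\approx1.8$, although these values are not needed.

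Now regard

$$
\sqrt\delta\,f=0,\qquad\sqrt\delta\,\partial_vf=0,\qquad\partial_\xi f=0
$$

as equations for $(v,\lambda,\xi)$, with $f$ normalised as in (4.4). They depend smoothly on $\sqrt\delta$. At $\delta=0$ they are solved by $v_*$, $\lambda_*$ and $\xi_i=1/3$, with Jacobian determinant

$$
-\Phi_\lambda\,\Phi_{vv}\,\det(2\,\partial_\xi^2R)\neq0 .
$$

The implicit function theorem gives a solution for every sufficiently small $\delta$. There the Hessian has diagonal blocks $\delta^{-1/2}\Phi_{vv}$ and $2\partial_\xi^2R$, with corrections of order $\delta$, so it is positive definite. The $\lambda$-derivative is $\delta^{-1/2}\Phi_\lambda+O(\delta)<0$. All the conditions (2.6) hold.

We finally fix $\delta$ and let $g_s\to0$. By Section 2, the potential has a dS minimum for suitable values of $\lambda=\mathrm{Im}\,U_1/\mathrm{Im}\,U_3$, located at

$$
\boxed{\;\log t_i=\frac{\pi}{6g_s}\,[1+O(\delta)],\qquad \log\mathcal V=\frac\pi{2g_s}\,[1+O(\delta)]\;} \tag{4.6}
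$$

The approximations improve in this limit. Every $s_p$ is at least $u=\delta Lv\propto1/g_s$, so all local couplings tend to zero. The power corrections of Section 2 are suppressed by $\mathcal V^{-1/3+O(\delta)}$. The ratio $m_{3/2}/m_{KK}\sim\mathcal W_0\,\mathcal V^{-1/3+O(\delta)}$ is exponentially small at fixed $\mathcal W_0$. The three Ramond–Ramond axions remain flat in perturbation theory.

## 5 Conclusions

The logarithms of [1] describe the running of the string coupling at the points where gravity is localised. Their sum is (3.4), which is determined by the local Euler numbers, the 7-brane charges and the torus Green function. Resummation removes the vacuum obtained from a single centre. It also supplies a new mechanism, because centres of opposite sign run differently and their sum can develop a double zero. The same correction then fixes all three Kähler moduli and provides the positive energy, with no condition on the size of $\mathcal W_0$.

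The result has three limitations.

First, the resummation is an effective field theory derivation, not a multi-loop world-sheet computation, and the vacua rely on assumption (iii). Logarithms at order $\alpha'^2$ have been discussed in other settings [9, 14]. If present, they would dominate both the potential of [1] and ours.

Second, the orientifold of Section 4.3 needs a very small coupling. Since $\Phi\gtrsim-0.45$ and $2R\approx20$, one needs $\delta\lesssim5\times10^{-4}$, and hence $g_s$ well below $10^{-3}$. The example shows that quantised Euler numbers and 7-brane tadpole cancellation are compatible with the mechanism. Section 4.2 shows that such a hierarchy is not intrinsic to it.

Third, like [1], we have not constructed the fluxes that fix the other moduli. The D3 tadpole of this orbifold is small, and we do not expect it to accommodate the required values. We therefore claim dS minima of the Kähler moduli potential under assumptions (i)–(iii), and not a complete string vacuum. The natural next step is to look for localised terms of both signs in a compactification with a large tadpole.
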